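# Estimation in multivariate deconvolution with repeated measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random vector is measured twice, with independent additive errors of unknown law. Recovering its density is a linear inverse problem whose operator must be learned from the same data. Kotlarski's identity gives identification, but the optimal accuracy for ordinary smooth errors in dimension $d\ge2$ has remained open. This paper treats the operator as a parameter, as does the error-in-operator approach of Spokoiny (2025), and fits it on a hierarchy of frequency blocks. For densities of Sobolev smoothness $s$ on the torus and errors of order $\gamma>d/2$, we show that the minimax squared $L_2$ risk is of order
$$n^{-2s/(2s+2\gamma+d)}+n^{-s/(2\gamma)}$$
for every $d\ge3$. Hence the known-error rate is attainable exactly when $s\ge\gamma-d/2$. For $d=2$, the second term becomes $(n^{-1}\log n)^{s/(2\gamma)}$. This is sharp unless $s\le\min(1,\gamma-1)$, where our bounds differ by the logarithmic factor. The upper bounds also hold on $\mathbb R^d$.

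*AMS 2010 Subject Classification:* Primary 62G07, 62C20. Secondary 60K35.

## 1 Introduction

Let $X$ be a random vector in dimension $d\ge2$ with an unknown density $f$. The task is to estimate $f$ from $n$ independent copies of the pair
$$Y=X+\varepsilon,\qquad Y'=X+\varepsilon',$$
where $X,\varepsilon,\varepsilon'$ are independent. We mainly work on the torus $\mathbb T^d$, $\mathbb T=\mathbb R/2\pi\mathbb Z$, with the normalized Haar measure. Let $\varphi_k,a_k,b_k$ be the characteristic functions of $X,\varepsilon,\varepsilon'$ at $k\in\mathbb Z^d$. Then
$$\psi(k,l):=\mathbb E\,\mathrm e^{i(k\cdot Y+l\cdot Y')}=\varphi_{k+l}\,a_k\,b_l, \tag{1.1}$$
and the empirical version $\hat\psi(k,l)$ has variance at most $1/n$. The relation $\psi(k,0)=a_k\varphi_k$ is a linear inverse problem with the operator $A=\operatorname{diag}(a_k)$. If $A$ is known, $|a_k|\asymp|k|^{-\gamma}$, and $f$ has smoothness $s$, the optimal squared risk is $n^{-2s/(2s+2\gamma+d)}$. See Fan (1991) for the classical theory, and Johannes and Schwarz (2013) for the periodic model with an extra error sample.

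Here $A$ is unknown. Kotlarski (1967) showed that two measurements identify it. The usual plug-in method estimates increments of a log-characteristic function and adds them along a path from the origin. For example, with the unit vectors $\mathbf e_j$,
$$\frac{\psi(k+\mathbf e_j,-k)}{\psi(k,-k)}=\varphi_{\mathbf e_j}\,\frac{a_{k+\mathbf e_j}}{a_k}, \tag{1.2}$$
which is a discrete form of an identity in Evdokimov and White (2012).

Li and Vuong (1998) obtained the first rates for this type of estimator, and Comte and Kappus (2015) and Kurisu and Otsu (2022) improved them. Delaigle, Hall and Meister (2008) studied symmetric scalar errors. Kato, Sasaki and Ura (2018) record that sharp rates for Kotlarski estimators are unknown. Capitao-Miniconi, Gassiat and Lehéricy (2024) cover vectors under almost no conditions on the errors, and their minimax rate is logarithmic. We know of no matching bounds for ordinary smooth errors with $d\ge2$. In this case a single path also wastes information, since (1.2) supplies $d$ equations for each unknown.

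Spokoiny (2025) proposed to add a noisy operator and its image to the unknown parameters. The data then enter the objective linearly, and the estimator admits a Fisher expansion whose remainder is controlled by the total noise energy. We use an expansion of this type for a least squares fit of the phases of $A$, which can be written in a similar form. Formula (1.2) gives a noisy phase difference $\omega_e$ on each lattice edge $e=(k,l)$. With free phases $\theta_k$ and free images $z_e\in\mathbb C$, consider
$$\mathscr L(z,\theta)=-\frac12\sum_e|\mathrm e^{i\omega_e}-z_e|^2-\frac12\sum_{e=(k,l)}|z_e-\mathrm e^{i(\theta_l-\theta_k)}|^2 . \tag{1.3}$$
At the frequencies that matter, the noise energy of the whole lattice is too large for such an expansion. We therefore maximize (1.3) on blocks of a fixed size and use the leading term of the expansion as the noise of a coarser lattice. Two examples show where this setup arises.

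**Example: A latent vector measured twice.** Cunha, Heckman and Schennach (2010) identify the joint law of several skills from two batteries of tests, using a vector form of Kotlarski's identity. Errors within one battery may be dependent, so the problem does not split into scalar ones. Section 3.4 covers this model.

**Example: Synchronization on a lattice.** Recovering phases from noisy differences along the edges of $\mathbb Z^d$ is a group synchronization problem. Abbe et al. (2018) proved that long-range recovery is possible at small noise for $d\ge3$ and impossible at any fixed noise level for $d=2$; see also Garban and Spencer (2022). Their argument for $d\ge3$ averages products along paths and assumes a common attenuation factor on all edges. In our model, each edge has its own unknown noise law.

**This paper's contribution.** Theorem 3.3 gives the minimax rate on the torus for all $d\ge3$, $s>0$, and $\gamma>d/2$, without logarithmic loss. It also gives the sharp rate for $d=2$ and $s>\min(1,\gamma-1)$. The errors may be asymmetric and may have different laws, while the lower bounds hold even if the two laws coincide. The upper bound rests on Theorem 2.2. For $d\ge3$, it recovers phase differences at any distance with mean squared error proportional to the variance of one edge, for arbitrary independent symmetric edge errors.

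Several tools come from earlier work. Block renormalization was used for binary synchronization by Abbe et al. (2018) and El Alaoui (2021). The link between least squares and effective resistance is classical; see Barooah and Hespanha (2007). One lower bound uses information percolation, as in Abbe and Boix-Adserà (2020) and Polyanskiy and Wu (2020). Our Gaussian reductions are in the spirit of Nussbaum (1996) and Reiß (2008), and are proved directly.

**Outlook.** Three questions are left open. For $d=2$ and $s\le\min(1,\gamma-1)$, we determine the exponent but not the logarithmic factor. On $\mathbb R^d$, we prove only the upper bound. Finally, the estimator uses the constants of the model class, and we do not study a data-driven cut-off.

**Organization of the paper.** Section 2 constructs the estimator and bounds its error at each frequency. Section 3 chooses the cut-off and derives the minimax rates. The remaining proofs are in Appendices A–C.

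## 2 Theoretical study for the repeated measurements model

### 2.1 Main definitions and model conditions

Write $\langle k\rangle=\max(1,|k|_\infty)$. For $x\in\mathbb T$, let $[x]\in(-\pi,\pi]$ be its representative, and put $|x|=|[x]|$. Define
$$\ell(T)=\log(2+T)\ \text{ for }d=2,\qquad \ell(T)=1\ \text{ for }d\ge3 .$$
Fix $s>0$, $\gamma>d/2$, and constants $0<c\le1\le M$. The class $\mathscr P$ consists of all laws of $(X,\varepsilon,\varepsilon')$ with the following properties.

**(S)** $\sum_k\langle k\rangle^{2s}|\varphi_k|^2\le M$, and $|\varphi_{\mathbf e_j}|\ge c$ for $j\le d$.

**(E)** $c\langle k\rangle^{-\gamma}\le|a_k|,|b_k|\le M\langle k\rangle^{-\gamma}$ for all $k$.

**(N)** $a_{\mathbf e_j}>0$ for $j\le d$.

Condition (N) fixes the location by setting the mean direction of $\varepsilon$ to zero. The second part of (S) holds with a suitable $c$ if $X$ lies in a cube of side less than $\pi$. Other coefficients of $f$ may vanish. The condition $\gamma>d/2$ means that the error densities are square integrable. The minimax risk is
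$$\mathscr R_n=\inf_{\hat f}\sup_{\mathscr P}\mathbb E\|\hat f-f\|_2^2 .$$
Constants in $\lesssim$ and $\asymp$ depend only on $d,s,\gamma,c,M$. Randomized estimators are allowed, since averaging over the randomization cannot increase the risk. We write $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$.

### 2.2 Reduction to a lattice model

Let $\Lambda\subset\mathbb Z^d$ be a cube with $N$ points per side that contains the origin. To each edge $e=(k,k+\mathbf e_j)$ of $\Lambda$, attach the two variables
$$\mathrm e^{i\mathbf e_j\cdot Y}\mathrm e^{ik\cdot(Y-Y')},\qquad \mathrm e^{ik\cdot(Y-Y')} .$$
Their means are the numerator and the denominator in (1.2). Collect all real and imaginary parts, including repetitions, in a vector $Z\in\mathbb R^D$ with $D\le4dN^d$.

A linear form in $Z$ is the real part of a sum of $2d$ trigonometric polynomials in $Y-Y'$, each multiplied by a unimodular factor. The density of $Y-Y'$ is at most $\sum_k|a_kb_{-k}|$. Parseval's identity therefore gives
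$$\operatorname{Var}(Z)\preceq\varkappa I,\qquad \varkappa=2dM^2\sum_k\langle k\rangle^{-2\gamma}. \tag{2.1}$$
The coordinates of $Z$ are dependent. Adding suitable artificial noise removes this dependence.

**Lemma 2.1.** *Let $Z_1,\dots,Z_n$ be i.i.d. in $[-1,1]^D$ with $\operatorname{Var}(Z_1)\preceq\varkappa I$ for a known $\varkappa\ge1$. Let $m=\lfloor n/2\rfloor\ge2$. There is a randomized statistic $W$ such that, with an absolute constant $C$,*
$$H^2\bigl(\operatorname{law}(W),\,\mathcal N(\mathbb EZ_1,3\varkappa I/m)\bigr)\le CD^2/n .$$

Let $\omega_e$ be the difference of the arguments of the two complex coordinates of $W$ attached to $e$. Put $\mu_j=\arg\varphi_{\mathbf e_j}$ and $\vartheta_k=\arg a_k+k\cdot\mu$. By (1.2),
$$\omega_e=\vartheta_l-\vartheta_k+\eta_e\pmod{2\pi},\qquad e=(k,l), \tag{2.2}$$
where $\eta_e$ is the error.

Suppose that $W$ has exactly the Gaussian law in Lemma 2.1. Then the $\eta_e$ are independent, and $\eta_e=[\arg(1+w)-\arg(1+w')]$. Here $w,w'$ are independent circular Gaussian variables with variances $\lesssim N^{4\gamma}/n$, by (S) and (E). Since $|\arg(1+w)|\le\pi|w|$, each $\eta_e$ is symmetric and satisfies
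$$\mathbb E\exp(\eta_e^2/\sigma^2)\le2,\qquad \sigma^2\asymp N^{4\gamma}/n . \tag{2.3}$$

### 2.3 Fitting the operator

Maximizing (1.3) over $z$ leaves, up to constants, the profile objective
$$\sum_{e=(k,l)}\cos(\omega_e-\theta_l+\theta_k). \tag{2.4}$$

**The case $d=2$.** We use the quadratic version of (2.4). Put $\tilde\omega_e=[\omega_e]$ on all horizontal edges and on the leftmost column of vertical edges. Define the other real values $\tilde\omega_e$ from left to right, so that the signed sum of $\tilde\omega$ around each unit square equals the representative in $(-\pi,\pi]$ of the signed sum of $\omega$. Then $\tilde\omega\equiv\omega$ modulo $2\pi$. Let $\tilde\vartheta$ minimize $\sum_e(\tilde\omega_e-\theta_l+\theta_k)^2$ over real $\theta$.

**The case $d\ge3$.** We first define a mean of angles. Let $\chi(x)=[x]$ for $x\ne\pi$ and $\chi(\pi)=0$. For $x_1,\dots,x_m\in\mathbb T$, put $x_\circ=\arg\sum_h\mathrm e^{ix_h}$, or $x_\circ=x_1$ if this sum vanishes. Define
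$$\operatorname{cen}(x_1,\dots,x_m)=x_\circ+\frac1m\sum_h\chi(x_h-x_\circ).$$
This map is odd and commutes with rotations.

Let $N=L^J$, where $L$ is a large integer depending only on $d$. Partition $\Lambda$ into cubes of side $L^j$, called blocks of level $j$. An edge of level $j$ is a pair of such blocks with a common face, oriented along a coordinate axis. Given the values $\omega_e$ at level $j$, proceed in two steps.

1. *Fit.* In each block $\mathbf B$ of level $j+1$, maximize (2.4) over the phases of its $L^d$ sub-blocks $B$, using the edges inside $\mathbf B$. Denote the maximizer by $(t_B)$.
2. *Link.* Let $\mathbf E=(\mathbf B,\mathbf B')$ be an edge of level $j+1$. For $B\subset\mathbf B$, let $B^+\subset\mathbf B'$ be its translate, and let $\Gamma_B$ be the straight chain of $L$ edges from $B$ to $B^+$. Set
$$\omega_{\mathbf E}=\operatorname{cen}\Bigl(\sum_{e\in\Gamma_B}\omega_e+t_B-t_{B^+}:\ B\subset\mathbf B\Bigr).$$

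The maximizer in step 1 is selected as follows. Fix a rooted spanning tree of the sub-blocks. Let $I_B(\omega)$ be the signed sum of $\omega$ along the tree from the root to $B$, and put $\omega^\circ_{(B,B')}=\omega_{(B,B')}-I_{B'}(\omega)+I_B(\omega)$. Let $\operatorname{Sel}$ be a fixed measurable choice of a maximizer of (2.4). With an independent random sign $\varsigma_{\mathbf B}$, take
$$t=I(\omega)+\varsigma_{\mathbf B}\operatorname{Sel}(\varsigma_{\mathbf B}\,\omega^\circ). \tag{2.5}$$
If $\{k\}=B_0\subset B_1\subset\dots\subset B_J=\Lambda$ are the blocks containing $k$, the estimator is
$$\tilde\vartheta_k=\sum_{j<J}t_{B_j}.$$

For the analysis, assign to each block an unobserved phase:
$$\Theta_{\{k\}}=\vartheta_k,\qquad \Theta_{\mathbf B}=\operatorname{cen}(\Theta_B-t_B:\ B\subset\mathbf B).$$
At every level, put $\eta_e=\omega_e-\Theta_{B'}+\Theta_B$ for $e=(B,B')$. Define the chain errors and the noise energy of a block by
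$$S_B=\sum_{e\in\Gamma_B}[\eta_e],\qquad Q_{\mathbf B}=\sum_{e\text{ inside }\mathbf B}|\eta_e|^2 .$$

### 2.4 Loss and risk of estimation

**Theorem 2.2.** *Let (2.2) hold with arbitrary phases $\vartheta_k$ and independent symmetric errors $\eta_e\in[-\pi,\pi]$. The following statements hold with constants $C$ depending only on $d$.*

1. *Fisher expansion. Let $d\ge3$ and $q=2d/(d-2)$. For every $L\ge2$ and every edge $\mathbf E=(\mathbf B,\mathbf B')$ of positive level,*
$$\Bigl|\eta_{\mathbf E}-L^{-d}\sum_{B\subset\mathbf B}S_B\Bigr|\le CL^{-d}\Bigl(Q_{\mathbf B}^{q/2}+Q_{\mathbf B'}^{q/2}+\sum_{B\subset\mathbf B}|S_B|\mathbb 1\{|S_B|>\tfrac16\}\Bigr). \tag{2.6}$$
2. *Risk bound for $d\ge3$. If $\mathbb E\eta_e^2\le\sigma^2$ for all $e$, then, for a suitable $L=L(d)$ and all $k,l\in\Lambda$,*
$$\mathbb E\,|\tilde\vartheta_k-\tilde\vartheta_l-\vartheta_k+\vartheta_l|^2\le C\sigma^2 .$$
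3. *Risk bound for $d=2$. If $\mathbb E\exp(\eta_e^2/\sigma^2)\le2$ for all $e$ and $N\ge2$, the same bound holds with $C\sigma^2\log N$ on the right.*

Now fix a frequency $k\ne0$. Choose a cube $\Lambda$ containing $0$ and $k$ whose side $N$ is the smallest power of $L$ exceeding $\langle k\rangle$. For $d=2$, take $L=2$. Estimate $\arg a_k$ by
$$\tilde\theta_k=\tilde\vartheta_k-\tilde\vartheta_0-k\cdot\tilde\mu,\qquad \tilde\mu_j=\arg\hat\psi(\mathbf e_j,0).$$
The modulus of $a_k$ needs no synchronization. If $\varphi_k\ne0$, then (1.1) gives
$$|a_k|=\bigl(|\psi(k,0)|\,|\psi(k,-k)|\,/\,|\psi(0,k)|\bigr)^{1/2}. \tag{2.7}$$
Let $\tilde\alpha_k$ be the empirical version of (2.7), projected onto $[c\langle k\rangle^{-\gamma},M\langle k\rangle^{-\gamma}]$. If it is undefined, take the left endpoint. Finally, set
$$\tilde\varphi_0=1,\qquad \tilde\varphi_k=\hat\psi(k,0)\,\mathrm e^{-i\tilde\theta_k}/\tilde\alpha_k .$$

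**Theorem 2.3.** *Uniformly over $\mathscr P$, $n\ge4$, and $k\in\mathbb Z^d$,*
$$\mathbb E|\tilde\varphi_k-\varphi_k|^2\lesssim\frac{\langle k\rangle^{2\gamma}}n+|\varphi_k|^2\,\frac{\langle k\rangle^{4\gamma}\,\ell(\langle k\rangle)}n . \tag{2.8}$$

### 2.5 Stochastic term. Effective and critical dimension

The first term in (2.8) is the variance for a known operator. The second is the cost of learning the operator.

On a cube of side $N$, the noise energy is of order $N^d\sigma^2$. Requiring it to be small would lead to the critical dimension condition $N^{4\gamma+d}\ll n$. In (2.6), the dimension of each fit is only $L^d$, and the leading term has variance of order $L^{2-d}$ times that of one edge. For $d\ge3$, the noise thus decreases from level to level, and the condition becomes $N^{4\gamma}\ll n$. Part 2 of Proposition 3.2 shows that this condition cannot be relaxed.

## 3 Risk bounds and choice of cut-off

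### 3.1 Spectral cut-off

Define
$$U_n=\min\bigl\{n^{1/(2s+2\gamma+d)},\ (n/\ell(n))^{1/(4\gamma)}\bigr\},\qquad \tilde f(x)=\operatorname{Re}\sum_{\langle k\rangle\le U_n}\tilde\varphi_k\,\mathrm e^{-ik\cdot x}.$$

**Proposition 3.1.** *It holds that*
$$\sup_{\mathscr P}\mathbb E\|\tilde f-f\|_2^2\lesssim n^{-2s/(2s+2\gamma+d)}+(\ell(n)/n)^{s/(2\gamma)} . \tag{3.1}$$

*Proof.* By Parseval's identity, (2.8), and (S), the risk is bounded by a constant times
$$\frac{U_n^{2\gamma+d}}n+\frac{\ell(U_n)\max(1,U_n^{4\gamma-2s})}n+U_n^{-2s}.$$
We have $\ell(U_n)\lesssim U_n^{2\gamma+d}$ and $\ell(U_n)\le\ell(n)$. By the choice of $U_n$, every term is $\lesssim U_n^{-2s}$. ∎

### 3.2 Lower bounds

**Proposition 3.2.** *There is $c_0=c_0(d,\gamma)>0$ such that the following holds for $c\le c_0$, $M\ge2$, and all large $n$.*

1. *$\mathscr R_n\gtrsim n^{-2s/(2s+2\gamma+d)}$, even if the error laws are known.*
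2. *$\mathscr R_n\gtrsim n^{-s/(2\gamma)}$.*
3. *If $d=2$ and $s>1$, then $\mathscr R_n\gtrsim(n^{-1}\log n)^{s/(2\gamma)}$.*

*All three bounds hold on the subclass where $\varepsilon$ and $\varepsilon'$ have the same law.*

The proof of part 2 changes the sign of one high-frequency component of $f$ and compensates by changing the operator. The resulting discrepancy is confined to a family of hyperplanes in frequency space. Random phases of the operator near these hyperplanes hide it.

### 3.3 Rate of estimation on the torus

**Theorem 3.3.** *Let $s>0$, $\gamma>d/2$, $M\ge2$, and $c\le c_0$. As $n\to\infty$, the following statements hold.*

1. *For $d\ge3$,*
$$\mathscr R_n\asymp n^{-2s/(2s+2\gamma+d)}+n^{-s/(2\gamma)} .$$
2. *For $d=2$ and $s>\min(1,\gamma-1)$,*
$$\mathscr R_n\asymp n^{-s/(s+\gamma+1)}+(n^{-1}\log n)^{s/(2\gamma)} .$$
3. *For $d=2$ and $s\le\min(1,\gamma-1)$,*
$$n^{-s/(2\gamma)}\lesssim\mathscr R_n\lesssim(n^{-1}\log n)^{s/(2\gamma)} .$$

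*Proof.* Combine Propositions 3.1 and 3.2. For $d=2$, the first term of (3.1) dominates if $s>\gamma-1$, and the second dominates otherwise. ∎

For $d\ge3$, the known-error rate is therefore attainable if and only if $s\ge\gamma-d/2$. Below this threshold, the minimax exponent does not depend on the dimension.

### 3.4 Rate of estimation in the Euclidean model

**Proposition 3.4.** *Let $X,\varepsilon,\varepsilon'$ take values in $\mathbb R^d$, $d\ge2$, and have characteristic functions $\varphi,a,b$. Suppose that (E) holds at all real frequencies with $\gamma>d/2$, and that*
$$\mathbb E\varepsilon=0,\qquad \mathbb E(|X|^2+|\varepsilon|^2+|\varepsilon'|^2)\le M,\qquad \int\langle t\rangle^{2s}|\varphi(t)|^2dt\le M .$$
*Then some estimator satisfies (3.1) uniformly over this class.*

*Proof.* Put $h=1/(2\sqrt{dM})$, so that $|\varphi(u)|\ge1/2$ for $|u|_\infty\le h$. For such $u$, differentiating $\log a(ru)$ in $r$ gives
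$$\arg a(u)=\operatorname{Im}\int_0^1\frac{\mathbb E\bigl\{iu\cdot(Y-\mathbb EY)\,\mathrm e^{iru\cdot(Y-Y')}\bigr\}}{\psi(ru,-ru)}\,dr .$$
The denominator has modulus at least $c^2$. Use empirical means, and replace the empirical denominator by $c^2$ whenever its modulus is below $c^2/2$. This estimates $\arg a(u)$ with mean squared error $\lesssim1/n$. The same accuracy follows for
$$\mu_j=\arg\varphi(h\mathbf e_j)=\arg\psi(h\mathbf e_j,0)-\arg a(h\mathbf e_j).$$

Write a frequency as $t=t_0+hk$ with $t_0\in[0,h)^d$, and repeat Section 2 on the lattice $t_0+h\mathbb Z^d$. Bound (2.1) holds with another constant, because $h(Y-Y')$ modulo $2\pi$ has the summable Fourier coefficients $a(hk)b(-hk)$. Model (2.2) now has the phases $\vartheta_k=\arg a(t_0+hk)+k\cdot\mu$. Add the above estimate of $\arg a(t_0)$ to $\tilde\theta_k$. The proof of Theorem 2.3 then gives (2.8) at every real frequency $t$. Integrate over $\langle t\rangle\le U_n$ and argue as in Proposition 3.1. ∎

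## A Gaussian approximation

### A.1 Proof of Lemma 2.1

We may assume $D\le m$, since otherwise the bound is trivial. Let $\Sigma=\operatorname{Var}(Z_1)$. Compute the empirical covariance of $Z_{m+1},\dots,Z_{2m}$, and let $\hat\Sigma$ be its Frobenius projection onto the convex set $\{0\preceq S\preceq\varkappa I\}$. Then $\mathbb E\|\hat\Sigma-\Sigma\|_{\rm Fr}^2\le CD^2/m$. With an independent standard Gaussian vector $G$, define
$$W=\frac1m\sum_{i\le m}Z_i+m^{-1/2}(3\varkappa I-\hat\Sigma)^{1/2}G .$$

Condition on $\hat\Sigma$. In $\sqrt m(W-\mathbb EZ_1)$, replace the summands $\xi_i=Z_i-\mathbb EZ_1$ one at a time by independent $g_i\sim\mathcal N(0,\Sigma)$. This is Lindeberg's method. The added noise contains an independent $\mathcal N(0,\varkappa I)$ component, and convolution contracts the Hellinger distance. Each replacement therefore costs at most $H(p_1,p_2)$, where $p_1$ and $p_2$ are the densities of $\xi/\sqrt m+\sqrt\varkappa G$ and $g/\sqrt m+\sqrt\varkappa G$.

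Let $p_0$ be the density of $\sqrt\varkappa G$. Then
$$p_2\ge\det(I+\Sigma/(\varkappa m))^{-1/2}p_0\ge\mathrm e^{-1/2}p_0 .$$
Also, $\int p_0(x-v)p_0(x-w)p_0(x)^{-1}dx=\exp(v\cdot w/\varkappa)$. Since $\xi$ and $g$ have the same first two moments,
$$H^2(p_1,p_2)\le\mathrm e^{1/2}\int\frac{(p_1-p_2)^2}{p_0}=\mathrm e^{1/2}\sum_{r\ge3}\frac{\|\mathbb E\xi^{\otimes r}-\mathbb Eg^{\otimes r}\|^2}{r!\,(\varkappa m)^r}.$$
Let primes denote independent copies. Because $|\xi|^2\le4D$,
$$\|\mathbb E\xi^{\otimes r}\|^2=\mathbb E(\xi\cdot\xi')^r\le(4D)^{r-2}\operatorname{tr}\Sigma^2\le(4D)^{r-2}\varkappa^2D .$$
The Gaussian tensor vanishes for odd $r$. For even $r$,
$$\mathbb E(g\cdot g')^r\le((r-1)!!)^2(\operatorname{tr}\Sigma^2)^{r/2}\le r!\,(\varkappa^2D)^{r/2}.$$
Summation gives $H^2(p_1,p_2)\le CD^2/m^3$. The $m$ replacements thus cost at most $CD/\sqrt m$ in Hellinger distance.

The resulting law is $\mathcal N(0,3\varkappa I+\Sigma-\hat\Sigma)$. As $\|\Sigma-\hat\Sigma\|\le\varkappa$, its squared Hellinger distance from $\mathcal N(0,3\varkappa I)$ is at most $C\|\Sigma-\hat\Sigma\|_{\rm Fr}^2$. Average over $\hat\Sigma$, using the convexity of $H^2$. ∎

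### A.2 Generating a sample from Gaussian data

The lower bound needs a reduction in the opposite direction.

**Lemma A.1.** *For each integer $r\ge2$, there are constants $\lambda,C_r$ with the following property. Let $\mathcal E$ be a set of $D$ nonzero frequencies on $\mathbb T^{2d}$. Let $h(w)=\sum_{e\in\mathcal E}\psi_e\mathrm e^{-ie\cdot w}$ be real with $\|h\|_\infty\le\delta\le1/8$, and let $p_*\ge1/8$ be a known density. Suppose that one observes*
$$y_e=\psi_e+\tau(G_e+iG'_e),\qquad e\in\mathcal E,\qquad \tau=1/(\lambda\sqrt{2n}), \tag{A.1}$$
*with independent standard Gaussian variables $G_e,G_e'$. Then a randomization that does not depend on $h$ produces $n$ points whose law is within total variation distance*
$$C_r\,n\delta^r+D(\mathrm e/4)^{n/D}$$
*of $(p_*+h)^{\otimes n}$.*

*Proof.* The Hermite polynomials $H_0,\dots,H_{r-1}$ are linearly independent on $[-1,1]$. Hence there is a bounded function $u$ with $\mathbb E\,u(G)H_j(G)=\mathbb 1\{j=1\}$ for $j<r$, where $G$ is standard normal. Taylor's formula gives $\mathbb E\,u(x+G)=x+O(|x|^r)$. Put $\lambda=8\|u\|_\infty$.

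Draw independent uniform points $w_1,\dots,w_n$ and form the matrix $\Phi=(\mathrm e^{-ie\cdot w_i})_{i,e}$. The matrix $\Phi^*\Phi$ is a sum of $n$ independent positive matrices, each with mean $I$ and norm $D$. The matrix Chernoff inequality (Tropp, 2012, Theorem 1.1) gives
$$\mathbb P(\|\Phi\|^2>2n)\le D(\mathrm e/4)^{n/D}.$$
Given the design, $\lambda\operatorname{Re}(\Phi y)$ is Gaussian with mean $(\lambda h(w_i))_i$ and covariance $(2n)^{-1}\operatorname{Re}(\Phi\Phi^*)$. If $\|\Phi\|^2\le2n$, we can add independent noise to make this covariance equal to $I$. Up to the displayed probability, we thus obtain i.i.d. pairs $(w_i,V_i)$ with $V_i=\lambda h(w_i)+G_i$.

Output $w_i$ with probability $1/8+u(V_i)/\lambda$. Otherwise, output an independent point with density $\frac87(p_*-\frac18)$. Given $w_i$, the acceptance probability is $1/8+h(w_i)+O(\delta^r)$. Since $\int h=0$, each output has a density within $O(\delta^r)$ of $p_*+h$ in $L_1$. ∎

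## B Lattice model. Tools

### B.1 The mean of angles

**Lemma B.1.** *For $x\in\mathbb T$ and real $r_1,\dots,r_m$,*
$$\Bigl|\operatorname{cen}(x+r_1,\dots,x+r_m)-x-\frac1m\sum_hr_h\Bigr|\le\frac{20\pi}m\sum_h|r_h|\mathbb 1\{|r_h|>\tfrac12\}.$$

*Proof.* Take $x=0$, and call $h$ bad if $|r_h|>1/2$. If more than a tenth of the indices are bad, the right side is at least $\pi$. Otherwise, $\sum_h\mathrm e^{ir_h}$ has positive real part, so its argument $x_\circ$ lies in $(-\pi/2,\pi/2)$. Then $\chi(r_h-x_\circ)=r_h-x_\circ$ for good $h$. For bad $h$, these two quantities differ by at most $|r_h|+3\pi/2\le(1+3\pi)|r_h|$. ∎

### B.2 Proof of Theorem 2.2

In parts 1 and 2, $C$ depends only on $d$, while $C_L$ may also depend on $L$.

**Part 1.** Fix $\mathbf B$, and put $\delta_B=\Theta_B-t_B$ and $\zeta_B=\mathrm e^{i\delta_B}$. The fit $t$ minimizes $\sum_{e=(B,B')}|\mathrm e^{i\omega_e}-\mathrm e^{i(\theta_{B'}-\theta_B)}|^2$. At $\theta=\Theta$, this sum is at most $Q_{\mathbf B}$. The triangle inequality gives
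$$\sum_{(B,B')\text{ inside }\mathbf B}|\zeta_{B'}-\zeta_B|^2\le4Q_{\mathbf B}.$$

Let $\bar\zeta$ be the average of the $\zeta_B$. We use the discrete Sobolev–Poincaré inequality
$$\Bigl(\sum_B|\zeta_B-\bar\zeta|^q\Bigr)^{2/q}\le C\sum_{(B,B')}|\zeta_{B'}-\zeta_B|^2 .$$
It follows by applying the usual inequality on a cube to the piecewise multilinear interpolant of $\zeta$. Its constant does not depend on $L$, because the inequality is scale invariant for $q=2d/(d-2)$.

Choose $x$ with $\bar\zeta=|\bar\zeta|\mathrm e^{ix}$, and put $r_B=[\delta_B-x]$. Since $|\bar\zeta-\mathrm e^{ix}|=1-|\bar\zeta|\le|\zeta_B-\bar\zeta|$, we have $|r_B|\le\pi|\zeta_B-\bar\zeta|$. Therefore
$$\sum_B|r_B|^q\le CQ_{\mathbf B}^{q/2}. \tag{B.1}$$
Together with Lemma B.1, this also gives
$$\max_{B\subset\mathbf B}|\delta_B-\Theta_{\mathbf B}|\le CQ_{\mathbf B}^{1/2}. \tag{B.2}$$

Define $x'$ and $r_{B^+}$ in the same way for $\mathbf B'$. By construction,
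$$\Theta_{\mathbf B}=\operatorname{cen}(x+r_B),\quad \Theta_{\mathbf B'}=\operatorname{cen}(x'+r_{B^+}),\quad \omega_{\mathbf E}=\operatorname{cen}(x'-x+r_{B^+}-r_B+S_B).$$
Apply Lemma B.1 to all three expressions. In $\eta_{\mathbf E}=\omega_{\mathbf E}-\Theta_{\mathbf B'}+\Theta_{\mathbf B}$, the terms $x,x'$ and the averages of $r$ cancel exactly. Only the average of $S_B$ and the remainders are left.

If a sum of three numbers exceeds $1/2$ in modulus, its largest term exceeds $1/6$ in modulus and is at least a third of the sum. Moreover, $|r|\mathbb 1\{|r|>1/6\}\le6^{q-1}|r|^q$. Now (2.6) follows from (B.1).

**Part 2.** Call the original edge errors and the signs $\varsigma_{\mathbf B}$ the basic variables. They are independent and symmetric. We claim that, at every level, $\eta_{(B,B')}$ is an odd function of the basic variables located within $B\cup B'$.

Indeed, (2.5) gives $\delta_B=\Theta_{\rm root}+\delta_B^\circ$, where
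$$\delta^\circ=-I(\eta)-\varsigma_{\mathbf B}\operatorname{Sel}(\varsigma_{\mathbf B}\,\eta^\circ).$$
This is odd in $(\eta,\varsigma_{\mathbf B})$. As $\operatorname{cen}$ commutes with rotations,
$$\eta_{\mathbf E}=\operatorname{cen}(\delta^\circ_{B^+}-\delta_B^\circ+S_B)-\operatorname{cen}(\delta^\circ_{B^+})+\operatorname{cen}(\delta_B^\circ).$$
The claim follows by induction. Consequently, every $\eta_e$ is symmetric on $\mathbb T$, and families of edges of one level that involve disjoint sets of blocks are independent.

Let $v=v_j$ be the maximum of $\mathbb E|\eta_e|^2$ at level $j$. By symmetry, $0\le\mathbb E[\eta_e]=\pi\mathbb P(\eta_e=\pi)\le v$. Each edge shares a block with at most $4d$ edges. For any real weights $w_e$, it follows that
$$\mathbb E\Bigl(\sum_ew_e[\eta_e]\Bigr)^2\le4dv\sum_ew_e^2+v^2\Bigl(\sum_e|w_e|\Bigr)^2 . \tag{B.3}$$
We now bound the three types of terms in (2.6).

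*The leading term.* In $L^{-d}\sum_BS_B$, the weights lie in $[0,L^{1-d}]$ and sum to $L$. By (B.3), its second moment is at most $4dL^{2-d}v+L^2v^2$.

*The chain remainder.* By (B.3), $\mathbb ES_B^2\le\nu:=4dLv+L^2v^2$. Split $\mathbf B\cup\mathbf B'$ into $L^{d-1}$ rows of sub-blocks parallel to $\mathbf E$. For each row, let $V$ be the average of $|S_B|\mathbb 1\{|S_B|>1/6\}$ over its $L$ chains. These variables are independent across rows, and they satisfy $\mathbb EV^2\le\nu$ and $\mathbb EV\le6\nu$. Since $v\le\pi^2$, their average has second moment at most
$$L^{1-d}\nu+36\nu^2\le CL^{2-d}v+C_Lv^2 .$$

*The energy remainder.* Since $2<q\le6$, we have $Q_{\mathbf B}^q\le Q_{\mathbf B}+Q_{\mathbf B}^6$. Expand the sixth power as a sum over tuples of edges. There are at most $CL^d$ tuples in which every edge shares a block with the first one, and each contributes at most $\pi^{10}v$ to the expectation. Any other tuple contains two independent errors and contributes at most $\pi^8v^2$. Hence
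$$L^{-2d}\,\mathbb EQ_{\mathbf B}^q\le CL^{-d}v+C_Lv^2 .$$

Together, these bounds give
$$v_{j+1}\le C_0L^{2-d}v_j+C_Lv_j^2 ,$$
where $C_0$ depends only on $d$. Fix $L$ with $C_0L^{2-d}\le1/4$. If $\sigma^2>1/(4C_L)$, the assertion is trivial, because distances on $\mathbb T$ are at most $\pi$. Otherwise, induction gives $v_j\le2^{-j}\sigma^2$.

Finally, the definition of $\tilde\vartheta_k$ yields
$$\vartheta_k-\tilde\vartheta_k=\Theta_\Lambda+\sum_{j<J}(\delta_{B_j}-\Theta_{B_{j+1}}).$$
By (B.2) and Minkowski's inequality, the $L_2$ norm of the last sum is at most $C\sum_j(dL^dv_j)^{1/2}\le C_L\sigma$. The term $\Theta_\Lambda$ cancels in the difference between two sites.

**Part 3.** We may assume $\sigma^2\log N\le1/8$, as the claim is otherwise trivial. Let $\Omega$ be the event that $|\eta_e|<\pi/4$ for all $e$. Then
$$\mathbb P(\Omega^c)\le4N^2\exp\{-\pi^2/(16\sigma^2)\}\le4\exp\{-1/(3\sigma^2)\}\le C\sigma^2 .$$
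On $\Omega$, the signed sums of $\tilde\omega$ and $\eta$ around each unit square coincide. Thus $\tilde\omega-\eta$ is the gradient of a real function congruent to $\vartheta$ modulo $2\pi$.

On this event, the least squares error for $\vartheta_k-\vartheta_l$ is a fixed linear form $\sum_eF_e\eta_e$ with
$$\sum_eF_e^2=(\mathbb 1_k-\mathbb 1_l)^\top\Delta^+(\mathbb 1_k-\mathbb 1_l).$$
Here $\Delta^+$ is the pseudo-inverse of the graph Laplacian of $\Lambda$. The normalized eigenvectors of this Laplacian are products of cosines, indexed by $m\in\{0,\dots,N-1\}^2$ and bounded by $2/N$. The eigenvalues are at least $4|m|^2/N^2$. Hence $\sum_eF_e^2\le C\log N$. The $\eta_e$ are independent and centered with $\mathbb E\eta_e^2\le\sigma^2$, so the claim follows. ∎

### B.3 Proof of Theorem 2.3

For probability measures $P,Q$ and a function $0\le F\le\pi^2$,
$$\mathbb E_PF\le2\,\mathbb E_QF+2\pi^2H^2(P,Q).$$
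Apply this to the squared synchronization error, with $P$ the law of $W$ and $Q$ its Gaussian approximation. We have $N\asymp\langle k\rangle$ and $D^2\lesssim N^{2d}\le N^{4\gamma}$. Lemma 2.1, (2.3), and Theorem 2.2 therefore give
$$\mathbb E|\tilde\vartheta_k-\tilde\vartheta_0-\vartheta_k|^2\lesssim\langle k\rangle^{4\gamma}\ell(\langle k\rangle)/n .$$
By (N), $\mu_j=\arg\psi(\mathbf e_j,0)$, and $|\psi(\mathbf e_j,0)|\ge c^2$. Thus $\mathbb E|k\cdot(\tilde\mu-\mu)|^2\lesssim\langle k\rangle^2/n$, and
$$\mathbb E|\tilde\theta_k-\arg a_k|^2\lesssim\langle k\rangle^{4\gamma}\ell(\langle k\rangle)/n . \tag{B.4}$$

Write $\xi=\hat\psi-\psi$. Then
$$\tilde\varphi_k-\varphi_k=\frac{\xi(k,0)\,\mathrm e^{-i\tilde\theta_k}}{\tilde\alpha_k}+\varphi_k\Bigl(\frac{a_k\mathrm e^{-i\tilde\theta_k}}{\tilde\alpha_k}-1\Bigr).$$
The first term has second moment $\lesssim\langle k\rangle^{2\gamma}/n$. The second term vanishes if $\varphi_k=0$.

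If $\varphi_k\ne0$, let $\varrho$ be the sum of the relative errors of the three empirical quantities in (2.7). Then $\bigl||a_k|/\tilde\alpha_k-1\bigr|\lesssim\varrho$. For $\varrho\le1/2$ this follows from (2.7), and for $\varrho>1/2$ it follows from the projection. By (E),
$$|\varphi_k|\,\varrho\lesssim\langle k\rangle^{\gamma}\bigl(|\xi(k,0)|+|\xi(0,k)|\bigr)+|\varphi_k|\,\langle k\rangle^{2\gamma}|\xi(k,-k)| .$$
Now use $\mathbb E|\xi(k,l)|^2\le1/n$ and (B.4). ∎

## C Proof of Proposition 3.2

### C.1 A family of error laws

We use the Salem–Zygmund inequality (Kahane, 1985, Chapter 6). A trigonometric polynomial of degree at most $T$ on $\mathbb T^d$, whose coefficients $c_k$ are multiplied by independent uniform signs or phases, has expected supremum norm at most
$$C_d\Bigl(\log(2+T)\sum_k|c_k|^2\Bigr)^{1/2}.$$

Put $\alpha_0=1$ and $\alpha_k=\epsilon\langle k\rangle^{-\gamma}$ for $k\ne0$. Let $\theta=(\theta_k)$ be a random odd sequence with $\theta_0=\theta_{\mathbf e_j}=0$. All other phases are uniform on $\mathbb T$ and independent, apart from the relation $\theta_{-k}=-\theta_k$. Call $\theta$ admissible if
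$$\frac12\le\sum_k\alpha_k\mathrm e^{i\theta_k}\mathrm e^{-ik\cdot x}\le\frac32\qquad\text{for all }x .$$
Apply the Salem–Zygmund inequality to dyadic shells in a half-lattice. Since $\gamma>d/2$, the resulting bounds are summable. We can therefore fix $\epsilon=\epsilon(d,\gamma)\le1$ so that $\theta$ is admissible with probability at least $0.99$. Put $c_0=\min\{\epsilon,1/(4d)\}$.

An admissible $\theta$ defines error laws with $a_k=b_k=\alpha_k\mathrm e^{i\theta_k}$ that satisfy (E) and (N). For any $f$, the density $p$ of $(Y,Y')$ is then at least $1/4$. For any other density $p'$ with Fourier coefficients $\psi'$,
$$\operatorname{KL}(p',p)\le\int\frac{(p'-p)^2}p\le4\sum_{k,l}|\psi'(k,l)-\psi(k,l)|^2 . \tag{C.1}$$

Let $f_*(x)=1+(2d)^{-1}\sum_j\cos x_j$. For an integer $U\ge2$, define
$$f_\iota(x)=f_*(x)+\tfrac12(-1)^\iota U^{-s}\cos(Ux_1),\qquad\iota\in\{0,1\}.$$
Both functions are densities satisfying (S), and $\|f_0-f_1\|_2^2=U^{-2s}/2$. Suppose that $P_\iota$ is the law of the sample under $f_\iota$, possibly mixed over admissible error laws. Le Cam's inequality (Tsybakov, 2009, Chapter 2) gives
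$$\mathscr R_n\ge\frac{U^{-2s}}{16}\bigl(1-\operatorname{TV}(P_0,P_1)\bigr). \tag{C.2}$$

### C.2 Proof of part 1

This is the usual hypercube argument. Fix an admissible $\theta$. Put $D=U^d$ and $\delta=2^{-s}U^{-s-d/2}$. For sign vectors $w$, consider
$$f_w(x)=f_*(x)+\delta\sum_{k\in\{U+1,\dots,2U\}^d}w_k\cos(k\cdot x).$$
All these functions satisfy the bounds in (S). For large $U$, at least half of them are nonnegative, by the Salem–Zygmund inequality. A Hamming ball of radius $D/8$ contains at most $2^D\mathrm e^{-9D/32}$ points. We can therefore choose at least $\mathrm e^{9D/32}/2$ densities with pairwise squared distances $\gtrsim\delta^2D\asymp U^{-2s}$.

Since $\sum_k\alpha_k^2\alpha_{t-k}^2\lesssim\langle t\rangle^{-2\gamma}$, (C.1) bounds the Kullback–Leibler divergence between any two sample laws by $CnU^{-2s-2\gamma}$. Take $U=\lceil C_1n^{1/(2s+2\gamma+d)}\rceil$ with a large constant $C_1$. The divergence is then a small multiple of $D$, and Fano's inequality gives $\mathscr R_n\gtrsim U^{-2s}$. ∎

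### C.3 Proof of part 2

Let $U$ be the smallest odd integer exceeding $C_1n^{1/(4\gamma)}$, where $C_1$ is fixed below. Let $m(k)$ be the integer nearest to $k_1/U$. Under hypothesis $\iota$, use the signal $f_\iota$ and the phases $\theta_k+\iota\pi m(k)$. These phases have the same law as $\theta$. Let $P_\iota$ be the mixture of the sample laws, conditioned on admissibility. By (C.2), it suffices to show that $\operatorname{TV}(P_0,P_1)\le0.02+o(1)$.

**Step 1. The two hypotheses differ only on walls.** Let $\psi^\iota$ denote the coefficients (1.1) under hypothesis $\iota$. They vanish unless
$$k+l\in\{0,\pm\mathbf e_1,\dots,\pm\mathbf e_d,\pm U\mathbf e_1\},$$
and we consider only such pairs. Call $(k,l)$ a wall pair if $k+l=\pm\mathbf e_1$ and a point of $U(\mathbb Z+\frac12)$ lies between $k_1$ and $-l_1$.

If $k+l=\pm U\mathbf e_1$, then $m(k)+m(l)=\pm1$, which cancels the change of sign in $f$. For the remaining pairs, $m(k)+m(l)$ equals $\pm1$ on wall pairs and zero elsewhere. Hence $\psi^1=-\psi^0$ on wall pairs, and $\psi^1=\psi^0$ on all others.

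Put $\rho(k)=\operatorname{dist}(k_1,U\mathbb Z)$ and $\mathcal S=\{k:\rho(k)>U/4\}$. Every pair satisfies $|\rho(k)-\rho(l)|\le1$, and wall pairs satisfy $\rho(k)=\rho(l)=(U-1)/2$. Let $\mathcal E_\infty$ be the set of pairs with $k\in\mathcal S$ or $l\in\mathcal S$. For large $U$, these pairs have $\langle k\rangle,\langle l\rangle\ge U/8$. Consequently,
$$\max_{e\in\mathcal E_\infty}|\psi^\iota_e|\le(U/8)^{-2\gamma},\qquad \delta:=\sum_{e\in\mathcal E_\infty}|\psi_e^\iota|\lesssim U^{d-2\gamma}. \tag{C.3}$$

**Step 2. Reduction to Gaussian observations.** Write the density of $(Y,Y')$ as $p_*+h^\iota_\infty$, where $h^\iota_\infty$ collects the coefficients in $\mathcal E_\infty$. The function $p_*$ does not depend on $\iota$ and involves only the phases outside $\mathcal S$. For admissible phases and large $n$, (C.3) gives $\delta\le1/8$ and $p_*\ge1/8$.

As $\gamma>d/2$, we can choose $\beta$ with $1/(4\gamma-d)<\beta<1/d$. Put $K=n^\beta$, so that $K/U\to\infty$. Let $\mathcal E$ consist of the pairs in $\mathcal E_\infty$ with $\langle k\rangle,\langle l\rangle\le K$. By (C.1), deleting the other coefficients of $h_\infty^\iota$ changes the sample law by a divergence $\lesssim nK^{d-4\gamma}=o(1)$.

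Apply Lemma A.1 with an integer $r>4\gamma/(2\gamma-d)$. Then $n\delta^r\to0$, and $D=|\mathcal E|\lesssim n^{\beta d}$ with $\beta d<1$. Both error terms in the lemma tend to zero.

Let $Q_\iota$ be the joint law of $(\theta_k)_{k\notin\mathcal S}$ and the Gaussian data (A.1) with means $\psi^\iota_e$, without conditioning on admissibility. The same randomization applies under both hypotheses; define it arbitrarily when $p_*\ge1/8$ fails. Inadmissible phases have probability at most $0.01$ under each hypothesis. Thus
$$\operatorname{TV}(P_0,P_1)\le\operatorname{TV}(Q_0,Q_1)+0.02+o(1).$$

**Step 3. Erasures.** The modulus $|\psi^\iota_e|$ depends on neither $\theta$ nor $\iota$. The density of $y_e$ is bounded below by
$$(2\pi\tau^2)^{-1}\exp\{-(|y|+|\psi_e^\iota|)^2/(2\tau^2)\}.$$
This function has integral $1-p_e$, where $p_e\le2|\psi^\iota_e|/\tau$. The Gaussian data can therefore be generated from the following, more informative, experiment. Each pair $e$ is declared open independently with probability $p_e$. One observes the set of open pairs and the exact values $\psi_e^\iota$ on them.

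Consider the graph whose vertices are the classes $\{k,-k\}$ and whose edges are the pairs in $\mathcal E$. Its degrees are at most $\Delta_0=4(2d+3)$. By (C.3), we can fix $C_1$ so large that $\Delta_0p_e\le1/2$ for all $e$.

Let $\mathcal C$ be the set of all $k$ whose class is joined by open edges to an endpoint of a wall pair in $\mathcal E$, including these endpoints. The function $\rho$ changes by at most one along an edge. If $\mathcal C\not\subset\mathcal S$, there is thus a self-avoiding open path of length at least $U/8$. Counting such paths gives
$$\mathbb P(\mathcal C\not\subset\mathcal S)\le(2K+1)^d\,2^{-U/8}=o(1).$$

**Step 4. A change of phases.** Condition on a set of open pairs for which $\mathcal C\subset\mathcal S$. For $k\in\mathcal S$, put $\operatorname{side}(k)=1$ if $k_1$ modulo $U$ lies in $(0,U/2)$, and $\operatorname{side}(k)=-1$ otherwise. This function is odd. For a pair with both endpoints in $\mathcal S$, the sum $\operatorname{side}(k)+\operatorname{side}(l)$ equals $\pm2$ on wall pairs and zero otherwise.

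The map
$$\theta_k\mapsto\theta_k+\frac\pi2\operatorname{side}(k)\,\mathbb 1\{k\in\mathcal C\}$$
preserves the law of $\theta$ and fixes all phases outside $\mathcal S$. Every open pair has either both endpoints or neither endpoint in $\mathcal C$, and open wall pairs have both. The map therefore changes the sign of $\psi_e^0$ on open wall pairs and leaves it unchanged on all other open pairs.

By Step 1, the revealed data have the same conditional law under both hypotheses. Hence $\operatorname{TV}(Q_0,Q_1)\le\mathbb P(\mathcal C\not\subset\mathcal S)=o(1)$. ∎

### C.4 Proof of part 3

Let $d=2$ and $s>1$. Put $t=U\mathbf e_1$ and $R=U^{1-\beta}$, where now $\beta=\min\{1/2,(s-1)/(2\gamma)\}$. We use the logarithmic cut-off familiar from the Mermin–Wagner argument:
$$g(k)=\min\Bigl\{1,\ \max\Bigl(0,\ \frac{\log(U/(4\langle k\rangle))}{\log(U/(4R))}\Bigr)\Bigr\}.$$
For large $U$, it equals one for $\langle k\rangle\le R$ and zero for $\langle k\rangle\ge U/4$. It also satisfies
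$$\sum_{k,j}|g(k+\mathbf e_j)-g(k)|^2\lesssim1/\log U .$$

The function $v(k)=g(k-t)-g(k+t)$ is odd and vanishes at the $\mathbf e_j$. We can therefore fix $\theta$ such that both $\theta$ and $\theta+\pi v$ are admissible. Compare the signal $f_0$ and the phases $\theta$ with the signal $f_1$ and the phases $\theta+\pi v$.

Pairs with $k+l=0$ are unchanged. For $k+l=\pm\mathbf e_j$,
$$|\psi^1(k,l)-\psi^0(k,l)|\le\pi\alpha_k\alpha_l\,|v(k)-v(-l)| ,$$
and this vanishes unless $\langle k\rangle,\langle l\rangle\ge U/2$. These pairs contribute $\lesssim U^{-4\gamma}/\log U$ to the sum in (C.1).

Now let $k+l=\pm t$. If $\langle k\rangle\le R$ or $\langle l\rangle\le R$, then $v(k)+v(l)=\pm1$, and the two coefficients agree. The other pairs contribute at most a constant times
$$U^{-2s-2\gamma}\sum_{\langle k\rangle>R}\langle k\rangle^{-2\gamma}\lesssim U^{-2s-2\gamma}R^{2-2\gamma}\le U^{-4\gamma-(s-1)} .$$
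The divergence between the sample laws is thus $\lesssim nU^{-4\gamma}/\log U$. Take $U=\lceil C_1(n/\log n)^{1/(4\gamma)}\rceil$ with $C_1$ large enough to make it at most $1/2$. Pinsker's inequality and (C.2) complete the proof. ∎
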